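\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\cl}[1]{{\mathsf{#1}}}
\newcommand{\refl}{\operatorname{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Idempotents and epimorphisms]{Idempotents and epimorphisms in semilinear De Morgan monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short elementary proof is given of Wannenburg and Raftery's theorem that every variety of negatively generated semilinear De Morgan monoids has surjective epimorphisms. The proof uses no representation theorem, and it treats idempotent and non-idempotent algebras together. It rests on the fact that, in a negatively generated totally ordered De Morgan monoid, each element is idempotent or has an idempotent negation. The same method recovers the known results on equational definability, local finiteness and representation for this class.
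\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of a theorem of Wannenburg and Raftery \cite[Thm.~7.24]{WR}. It asserts that a variety of De Morgan monoids has surjective epimorphisms whenever its members are \emph{semilinear} (subdirect products of chains) and \emph{negatively generated} (generated by the elements below the neutral element $e$).

De Morgan monoids are the algebraic models of the relevance logic $\mathbf{R^t}$, and the theorem yields the infinite Beth definability property for the corresponding extensions of that logic \cite{BH06}. The idempotent case, that of Sugihara monoids, is due to Bezhanishvili, Moraschini and Raftery \cite[Thm.~8.5]{BMR17}. Another predecessor \cite[Thm.~8.1]{MRW4} assumes finite depth instead of semilinearity.

The proof in \cite{WR}, which is the only one we know of, has several stages. A theorem of Campercholi \cite[Thm.~6.8]{Cam18} reduces the problem to totally ordered algebras. These are built from idempotent ones by two constructions, reflection and rigorous extension, whose relevance is established using the structure theory in \cite{Sla89,MRW,MRW2}. The idempotent ingredients are dealt with by \cite{BMR17} and by a classification of homomorphisms between idempotent residuated chains. The conclusion is then transferred through each construction, with the help of ultraproducts and J\'onsson's Theorem.

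None of these results is used here. Apart from the basic arithmetic of De Morgan monoids, we need only the description of their congruences by filters, and the Prime Filter Theorem for distributive lattices.

The argument runs as follows. Let $\alg{A}$ be totally ordered and negatively generated. For each $x\in A$, one of $x,\neg x$ is idempotent, and consequently
\[
b\to x\in\{bx,\;b\to e,\;\neg b\}\quad\text{whenever } b\leqslant e.
\]
It follows that a subalgebra $\alg{B}$ remains a subalgebra when we adjoin all multiples of any of its negative elements. If $\alg{B}$ omits some $a<e$, we adjoin the multiples of those $b\in B$ for which $b<a$. The enlarged subalgebra maps onto a factor algebra of $\alg{A}$ in which $a$ is identified with $e$, and this produces two distinct homomorphisms that agree on $B$. A pair of prime filters carries the result over to all semilinear algebras.

The proof is completed in Section~\ref{sec:main}, and it applies to any class of these algebras that is closed under homomorphic images. Section~\ref{sec:structure} is not needed for it. There we recover from the same lemmas the other principal results of \cite{WR} about this class: it is a locally finite variety, and its members are represented by means of reflections and rigorous extensions.

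\section{Conventions}

An algebra $\alg{A}$ has universe $A$. In a poset, $[a)$ is the set of upper bounds of $a$, and $[a,b]$ is the closed interval from $a$ to $b$. Results of \cite{WR} are numbered as in its arXiv version.

A filter of a lattice is \emph{prime} if its complement is closed under $\vee$; in particular, the whole lattice counts as prime. We use the \emph{Prime Filter Theorem} in this form: in a distributive lattice, a filter that is disjoint from a set $Y$ closed under $\vee$ extends to a prime filter that is disjoint from $Y$.

\section{Epimorphisms}

Let $\cl{K}$ be a class of similar algebras. A homomorphism $k\colon\alg{A}'\to\alg{A}$ between members of $\cl{K}$ is a \emph{$\cl{K}$-epimorphism} if any two homomorphisms from $\alg{A}$ to a member of $\cl{K}$ that agree on the image of $k$ are equal. To prove that $\cl{K}$-epimorphisms are surjective, we must therefore find distinct homomorphisms agreeing on a given proper subalgebra. All of ours come from the next lemma, which is a familiar device; compare the retraction arguments in \cite{MRW4} and \cite{CKM}.

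\begin{lemma}\label{lem:separate}
Let $\alg{C}$ be a subalgebra of an algebra $\alg{A}$, and let $\theta,\varphi$ be congruences of $\alg{A}$ with $\theta\cap C^2\subseteq\varphi$ and $\theta\not\subseteq\varphi$. If $C$ meets every $\theta$-class, then two distinct homomorphisms from $\alg{A}$ to $\alg{A}/\varphi$ agree on $C$.
\end{lemma}

\begin{proof}
For $x\in A$, let $h(x)=c/\varphi$, where $c$ is any element of $C$ in the $\theta$-class of $x$. As $\theta\cap C^2\subseteq\varphi$, this is a well defined homomorphism, and it agrees on $C$ with the canonical surjection $q\colon\alg{A}\to\alg{A}/\varphi$. The kernel of $h$ contains $\theta$ and that of $q$ does not, so $h\neq q$.
\end{proof}

\section{Residuated Structures}

The facts in this section are standard; see \cite{GJKO07} or \cite{MRW}.

\begin{definition}
A \emph{De Morgan monoid} is an algebra $\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ in which $\langle A;\cdot,e\rangle$ is a commutative monoid, $\langle A;\wedge,\vee\rangle$ is a distributive lattice, and
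\[
\neg\neg x=x,\qquad xy\leqslant z\iff \neg z\cdot y\leqslant\neg x,\qquad x\leqslant x^2.
\]
We put $x\to y=\neg(x\cdot\neg y)$, \,$f=\neg e$ \,and\, $x^*=x\to e$.
\end{definition}

Multiplication preserves order, $\neg$ reverses it, and
\begin{gather*}
xy\leqslant z\iff y\leqslant x\to z,\qquad xy\to z=x\to(y\to z),\qquad e\to x=x,\\
\neg x=x\to f,\qquad x\to y=\neg y\to\neg x,\qquad x^{***}=x^*,\qquad x\wedge y\leqslant xy.
\end{gather*}
We use these laws without comment. An element $x$ is \emph{idempotent} if $x^2=x$, and \emph{negative} if $x\leqslant e$. The set of negative elements is denoted by $A^-$. On $A^-$, multiplication coincides with $\wedge$, so negative elements are idempotent. For $b\in A^-$ and $x\in A$, we have $bx\leqslant x\leqslant b\to x$ and
\begin{equation}\label{eq:b}
b(b\to x)=bx,\qquad b\to bx=b\to x.
\end{equation}
Indeed, $bx\leqslant b(b\to x)=b\cdot b(b\to x)\leqslant bx$, and hence $b\to x\leqslant b\to bx\leqslant b\to x$.

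A \emph{deductive filter} of $\alg{A}$ is a lattice filter $P$ that contains $e$. It determines a congruence
\[
\theta_P=\{\langle x,y\rangle: x\to y\in P\text{ and }y\to x\in P\}.
\]
We write $\alg{A}/P$ and $x/P$ for $\alg{A}/\theta_P$ and $x/\theta_P$. Then $x/P\leqslant y/P$ iff $x\to y\in P$. In particular, a negative element is congruent to $e$ iff it belongs to $P$. Thus, for deductive filters $P,Q$ and a subalgebra $\alg{C}$, the conditions $\theta_P\cap C^2\subseteq\theta_Q$ and $\theta_P\not\subseteq\theta_Q$ of Lemma~\ref{lem:separate} hold whenever
\begin{equation}\label{eq:PQ}
C\cap P\subseteq Q\quad\text{and}\quad P\setminus Q\text{ contains a negative element.}
\end{equation}

We call $\alg{A}$ \emph{negatively generated} if it is generated by $A^-$, a property that is inherited by homomorphic images. We call it \emph{semilinear} if it is isomorphic to a subdirect product of totally ordered algebras. In that case it satisfies $e\leqslant(x\to y)\vee(y\to x)$, so $\alg{A}/P$ is totally ordered for every prime deductive filter $P$.

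\section{Semilinear De Morgan Monoids}\label{sec:main}

We begin with two calculations. The first appears in the proof of \cite[Thm.~6.16]{WR} for idempotent $x$; what matters here is that $x$ can be arbitrary. The second is well known for idempotent chains \cite{Raf07}. For earlier work on De Morgan monoids with idempotent generators, see Slaney \cite{Sla89}.

\begin{lemma}\label{lem:idem}
Let $x,y$ be elements of a totally ordered De Morgan monoid, with $y$ idempotent.
\begin{enumerate}
\item\label{idem:arrow} $x\to y$ is idempotent.
\item\label{idem:product} If $x$ is also idempotent, then $xy\in\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{idem:arrow}) As $x(x\to y)^2\leqslant x^2(x\to y)^2\leqslant y^2=y$, we have $(x\to y)^2\leqslant x\to y$. The reverse inequality holds by definition.

(\ref{idem:product}) We may assume that $x\leqslant y$, so $x=x^2\leqslant xy\leqslant y^2=y$. If $xy\leqslant e$, then $xy=x\cdot xy\leqslant x$. If $e\leqslant xy$, then $y\leqslant xy\cdot y=xy$.
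\end{proof}

\begin{lemma}\label{lem:either}
Let $\alg{A}$ be a negatively generated totally ordered De Morgan monoid. For each $x\in A$, at least one of $x,\neg x$ is idempotent.
\end{lemma}

\begin{proof}
Let $I$ be the set of idempotent elements. The set $I\cup\neg I$ contains $A^-$, and it is closed under $\neg$ and (as $\alg{A}$ is totally ordered) under $\wedge$ and $\vee$. By Lemma~\ref{lem:idem}, products of elements of $I$ belong to $I$, while $z\cdot\neg y=\neg(z\to y)\in\neg I$ for all $z\in A$ and $y\in I$. So $I\cup\neg I$ is a subuniverse, and it must be $A$.
\end{proof}

The next lemma is an involutive counterpart of Olson's observation that a congruence of an idempotent commutative residuated chain can collapse only the class of $e$ \cite[Prop.~2.5]{Ols12}.

\begin{lemma}\label{lem:three}
Let $\alg{A}$ be a negatively generated totally ordered De Morgan monoid. If $b\in A^-$ and $x\in A$, then $b\to x\in\{bx,\,b^*,\,\neg b\}$.
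\end{lemma}

\begin{proof}
If $y$ is idempotent, then so is $b\to y$, and $by=b(b\to y)$ by (\ref{eq:b}). Lemma~\ref{lem:idem}(\ref{idem:product}) therefore shows that
\begin{equation}\label{eq:two}
by=b\to y\quad\text{or}\quad by=b.
\end{equation}
By Lemma~\ref{lem:either}, this applies to $y=x$ or to $y=\neg x$. In the first case, either $b\to x=bx$ or, by (\ref{eq:b}), $b\to x=b\to bx=b\to be=b^*$. In the second case, negating the equations in (\ref{eq:two}) gives $b\to x=bx$ or $b\to x=\neg b$.
\end{proof}

\begin{lemma}\label{lem:adjoin}
Let $\alg{B}$ be a subalgebra of a negatively generated totally ordered De Morgan monoid $\alg{A}$, and let $L\subseteq B^-$. Then
\[
C=B\cup\{bx: b\in L\text{ and }x\in A\}
\]
is a subuniverse of $\alg{A}$.
\end{lemma}

\begin{proof}
Clearly, $C$ contains $e$ and is closed under $\cdot$, $\wedge$ and $\vee$. For $b\in L$ and $x\in A$, Lemma~\ref{lem:three} gives $\neg(bx)=b\to\neg x\in\{b\cdot\neg x,\,b^*,\,\neg b\}\subseteq C$.
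\end{proof}

We can now settle the totally ordered case. The filter $Q$ below is the one used for idempotent chains in the proof of \cite[Thm.~6.11]{WR}.

\begin{lemma}\label{lem:chains}
Let $\alg{B}$ be a proper subalgebra of a negatively generated totally ordered De Morgan monoid $\alg{A}$. Then two distinct homomorphisms from $\alg{A}$ to some factor algebra of $\alg{A}$ agree on $B$.
\end{lemma}

\begin{proof}
As $A^-$ generates $\alg{A}$, we can choose $a\in A^-\setminus B$, and then $a<e$. Let $L=\{b\in B:b<a\}$, and let $\alg{C}$ be the subalgebra in Lemma~\ref{lem:adjoin}. Because $\alg{A}$ is totally ordered, the sets
\[
P=\{x\in A: x>b\text{ for all }b\in L\}\quad\text{and}\quad Q=\{x\in A:x>a\}
\]
are deductive filters, and $a\in P\setminus Q$.

Suppose $c\in C\setminus Q$, so $c\leqslant a$. If $c\in B$, then $c\in L$. Otherwise, $c$ is a multiple of some $b\in L$, whence $c=bc\leqslant b$. In both cases $c\notin P$. Thus, (\ref{eq:PQ}) holds.

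Now let $x\in A^-$. If $x\in P$, then $x/P=e/P$. If not, then $x\leqslant b$ for some $b\in L$, and $x=bx\in C$. The image of $\alg{C}$ in $\alg{A}/P$ therefore contains the image of the generating set $A^-$, so it is all of $\alg{A}/P$. By Lemma~\ref{lem:separate}, two distinct homomorphisms from $\alg{A}$ to $\alg{A}/Q$ agree on $C$, and hence on $B$.
\end{proof}

Prime filters allow us to pass to the general case without Campercholi's theorem. The idea of comparing two prime filters over a subalgebra comes from \cite{BMR17,MRW4}.

\begin{theorem}\label{thm:main}
Let $\alg{B}$ be a proper subalgebra of a negatively generated semilinear De Morgan monoid $\alg{A}$. Then two distinct homomorphisms from $\alg{A}$ to some totally ordered homomorphic image of $\alg{A}$ agree on $B$.
\end{theorem}

\begin{proof}
Choose $a\in A^-\setminus B$. The set $B\cap[a)$ contains $e$, is closed under $\wedge$, and consists of strict upper bounds of $a$. The filter that it generates therefore omits $a$, so it extends to a prime filter $Q$ with $a\notin Q$. Then $B\setminus Q$ is closed under $\vee$ and disjoint from $[a)$, so $[a)$ extends to a prime filter $P$ that is disjoint from $B\setminus Q$. Thus, $P$ and $Q$ are deductive filters with $B\cap P\subseteq Q$ and $a\in P\setminus Q$, and both $\alg{A}/P$ and $\alg{A}/Q$ are totally ordered.

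If $\alg{B}$ maps onto $\alg{A}/P$, then (\ref{eq:PQ}) and Lemma~\ref{lem:separate}, with $\alg{C}=\alg{B}$, provide the required homomorphisms into $\alg{A}/Q$. Otherwise, the image of $\alg{B}$ is a proper subalgebra of $\alg{A}/P$. In that case we apply Lemma~\ref{lem:chains} to it, and compose the two resulting homomorphisms with the surjection $\alg{A}\to\alg{A}/P$.
\end{proof}

Applying Theorem~\ref{thm:main} to the image of a non-surjective homomorphism, we obtain the theorem of Wannenburg and Raftery.

\begin{theorem}\label{thm:ES}
Let $\cl{K}$ be a variety of negatively generated semilinear De Morgan monoids or, more generally, any class of such algebras that is closed under homomorphic images. Then all $\cl{K}$-epimorphisms are surjective.
\end{theorem}

\begin{remark}
A \emph{Dunn monoid} is an algebra $\langle A;\cdot,\to,\wedge,\vee,e\rangle$ comprising a commutative monoid and a distributive lattice, and satisfying $x\leqslant x^2$ and $xy\leqslant z\iff y\leqslant x\to z$. Our argument also proves Theorem~\ref{thm:ES} for these algebras, which is \cite[Cor.~6.20]{WR}. Only Lemma~\ref{lem:adjoin} needs a new proof. Lemma~\ref{lem:idem} now makes every element of $\alg{A}$ idempotent, so (\ref{eq:two}) always holds. Hence $b\to z\in\{bz,b^*\}\subseteq C$ for all $b\in L$ and $z\in A$. It follows that $bx\to y=b\to(x\to y)\in C$ for all $x,y\in A$. Finally, for $y\in B$, either $bx=b$ and $y\to bx\in B$, or $bx=b\to x$ and $y\to bx=b\to(y\to x)\in C$.
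\end{remark}

\section{Local Finiteness and Representation}\label{sec:structure}

A refinement of Lemma~\ref{lem:either} leads to the structural results of \cite[Thm.~7.22, Cor.~7.23]{WR}, with a shorter defining equation. Given a totally ordered De Morgan monoid $\alg{A}$, let
\[
G=A^-\cup\{x^*:x\in A\}.
\]
The elements of $G$ are idempotent, by Lemma~\ref{lem:idem}(\ref{idem:arrow}).

\begin{lemma}\label{lem:arrow}
Let $\alg{A}$ be a totally ordered De Morgan monoid. If $y\in G$ and $z\in A$, then $z\to y\in\{y,z^*\}$.
\end{lemma}

\begin{proof}
If $y=x^*$, then $z\to y=z\to x^{***}=x^{**}\to z^*=x^{**}\to z^{***}=(x^{**}z^{**})^*$. This is $x^*$ or $z^*$, by Lemma~\ref{lem:idem}(\ref{idem:product}).

Now let $y\leqslant e$, so $z\to y\leqslant z^*$. If $zz^*\leqslant y$, then $z\to y=z^*$. Suppose $y<zz^*$. As $zz^*\leqslant z\cdot zz^*\leqslant z$, and likewise $zz^*\leqslant z^*$, we have $y<z$ and $y<z^*$. Then $zy=zy^2\leqslant zz^*y\leqslant y$, so $y\leqslant z\to y$. Also, $z\wedge(z\to y)\leqslant z(z\to y)\leqslant y<z$, so $z\to y\leqslant y$.
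\end{proof}

We use the terms
\[
\sigma(x)=(x\wedge e)(x^*\wedge e)^*\quad\text{and}\quad\tau(x,y)=y\,((y\to x)\wedge e),
\]
the first of which is taken from \cite{GR15}.

\begin{theorem}\label{thm:equation}
A totally ordered De Morgan monoid $\alg{A}$ is negatively generated iff $A=G\cup\neg G$. A semilinear De Morgan monoid is negatively generated iff it satisfies
\begin{equation}\label{eq:axiom}
x=\tau(x,\sigma(x))\vee\tau(x,\neg\sigma(\neg x)).
\end{equation}
\end{theorem}

\begin{proof}
The right-hand side of (\ref{eq:axiom}) is built from negative elements, so (\ref{eq:axiom}) implies negative generation.

Let $\alg{A}$ be totally ordered. By Lemmas~\ref{lem:idem}(\ref{idem:product}) and~\ref{lem:arrow}, $G\cup\neg G$ is a subuniverse, just as in Lemma~\ref{lem:either}. It is therefore all of $A$ when $\alg{A}$ is negatively generated. Next, $\sigma(x)=x$ for all $x\in G$: if $x\leqslant e$, then $\sigma(x)=xe^*=x$, and otherwise $\sigma(x)=x^{**}=x$. Since $\tau(x,y)\leqslant x=\tau(x,x)$ for all $x,y$, it follows that (\ref{eq:axiom}) holds whenever $A=G\cup\neg G$. This proves the first claim. The second follows on passing to subdirect factors.
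\end{proof}

\begin{corollary}\label{cor:variety}
The negatively generated semilinear De Morgan monoids form a locally finite variety, in which a totally ordered algebra with $n$ generators has at most $6n+4$ elements.
\end{corollary}

\begin{proof}
The semilinear De Morgan monoids form a variety \cite{HRT02}, so the class in question is a variety, by Theorem~\ref{thm:equation}. Let $\alg{A}$ be a totally ordered member, generated by a set $X$ with $|X|\leqslant n$. Negating generators if necessary, we may assume that $X\subseteq G$. The set
\[
Y=\{x,x^*,x^{**}:x\in X\}\cup\{e,f^*,f^{**}\}\subseteq G
\]
is closed under $^*$. By Lemma~\ref{lem:arrow}, $(\neg y)^*=f\to y\in Y$ for all $y\in Y$, and hence $z\to y\in Y$ for all $z\in Y\cup\neg Y$. As before, $Y\cup\neg Y$ is a subuniverse, so it is $A$.

Note that $f^*=\neg(f^2)$. If $f\leqslant e$, then $f^*=e=f^{**}$. If $e<f$, then $f^*\leqslant f^*f\leqslant f^*f^*f\leqslant f^*$, so
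\begin{equation}\label{eq:f}
f^*f=f^*\quad\text{and}\quad f^{**}=\neg(f^*f)=f^2.
\end{equation}
In both cases, $e,f^*,f^{**}$ and their negations lie in $\{e,f,f^*,f^2\}$, whence $|A|\leqslant 6n+4$. The subdirectly irreducible members of the variety are totally ordered and the signature is finite, so this bound implies local finiteness.
\end{proof}

A \emph{Sugihara monoid} is an idempotent De Morgan monoid; it is \emph{odd} if $f=e$. A \emph{generalized Sugihara monoid} \cite{GR15} is an idempotent semilinear Dunn monoid in which $x^{**}=x$ whenever $e\leqslant x$.

The \emph{reflection} $\refl(\alg{D})$ of a Dunn monoid $\alg{D}$, which goes back to Meyer \cite{Mey73}, extends $\alg{D}$ by a disjoint copy $D'=\{x':x\in D\}$ and two further elements $0,1$. The order-reversing map $\neg$ interchanges $x$ with $x'$ and $0$ with $1$. For $x,y\in D$ and all $z$,
\[
0<x<y'<1,\quad xy'=(x\to y)',\quad x'y'=1,\quad 0z=0,\quad\text{and}\quad 1z=1\text{ if }z\neq0.
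\]
The \emph{rigorous extension} $\alg{S}[\alg{E}]$ of a De Morgan monoid $\alg{E}$ by a totally ordered odd Sugihara monoid $\alg{S}$ \cite[Def.~7.17]{WR} is obtained by replacing the neutral element of $\alg{S}$ with $\alg{E}$, as an interval and a subalgebra. The other elements $s$ of $\alg{S}$ keep their order, negations and products, and $sx=s$ for all $x\in E$.

\begin{theorem}\label{thm:representation}
A semilinear De Morgan monoid is negatively generated iff it is isomorphic to a subdirect product of totally ordered Sugihara monoids and algebras $\alg{S}[\refl(\alg{D})]$, where $\alg{S}$ is a totally ordered odd Sugihara monoid and $\alg{D}$ is a totally ordered generalized Sugihara monoid.
\end{theorem}

\begin{proof}
In a Sugihara monoid, $f\leqslant f\to f=e$, so in a totally ordered one, each element or its negation is negative. The same is true of the elements of $\alg{S}[\refl(\alg{D})]$ outside $D\cup D'$, while $D\subseteq G$. These algebras are therefore negatively generated. By Corollary~\ref{cor:variety}, so are their subdirect products.

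For the converse, it suffices to consider a negatively generated totally ordered De Morgan monoid $\alg{A}$. We first show that, for any deductive filter $P$ of such an algebra,
\begin{equation}\label{eq:singletons}
\text{every $\theta_P$-class other than $e/P$ and $f/P$ is a singleton.}
\end{equation}
Let $x/P=y/P$ with $x\neq y$, and put $b=e\wedge(x\to y)\wedge(y\to x)\in P$. Both $x$ and $y$ lie in $[bx,\,b\to x]$, so $b\to x\in\{b^*,\neg b\}$, by Lemma~\ref{lem:three}. As $b/P=e/P$, this shows that $x/P$ is $e/P$ or $f/P$.

If $f\leqslant e$, then $\neg z=z\to f\in G$ for all $z\in A$, by Lemma~\ref{lem:arrow}, so $\alg{A}$ is a Sugihara monoid. Suppose $e<f$, and put $u=f^*$ and $t=f^2=\neg u$. Then $u<e<f<t$. By (\ref{eq:f}), $uf=u$ and $t=u^*$, so $t$ is idempotent.

The class of $e$ modulo $[u)$ is $E=[u,u^*]=[u,t]$. It contains $f$, so it is the universe of a subalgebra $\alg{E}$, and $\alg{S}=\alg{A}/[u)$ satisfies $f=e$. By the previous paragraph, $\alg{S}$ is an odd Sugihara monoid. All classes other than $E$ are singletons, by (\ref{eq:singletons}). Hence, for $x\notin E$, we have $xy=x$ when $y\in E$, and $xy\in\{x,y\}$ when $y\notin E$ (by Lemma~\ref{lem:idem}(\ref{idem:product}), applied in $\alg{S}$). Thus, $\alg{A}\cong\alg{S}[\alg{E}]$.

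The set $K=\{u,e,f,t\}$ is a subuniverse of $\alg{E}$, since $uf=ut=u$ and $t\leqslant ft\leqslant t^2=t$. Let $P=E\setminus\{u\}$, a deductive filter of $\alg{E}$. By Corollary~\ref{cor:variety}, $\alg{E}$ is negatively generated. Each of its negative elements is $u$ or is congruent to $e$ modulo $P$, so $K$ meets every $\theta_P$-class. Moreover, if $x>y$ in $K$, then $x\to y=u\notin P$. Therefore, $\alg{E}/P\cong\alg{K}$.

The class $D=e/P$ is the universe of a Dunn monoid $\alg{D}$. By (\ref{eq:singletons}), the classes of $\theta_P$, in increasing order, are $\{u\}$, $D$, $\neg D$ and $\{t\}$. Computing in $\alg{E}/P$, we find that $\neg x\cdot\neg y=t$ for all $x,y\in D$, that $uz=u$ for all $z\in E$, and that $tz=t$ for all $z\in P$. Since also $x\cdot\neg y=\neg(x\to y)$, we have $\alg{E}\cong\refl(\alg{D})$. No element of $\neg D$ is idempotent, so $D\subseteq G$, by Theorem~\ref{thm:equation}. Hence $\alg{D}$ is a generalized Sugihara monoid.
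\end{proof}

\end{document}
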